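\documentclass[aps,prd,nofootinbib,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\REM}{\text{\tiny REM}}
\newcommand{\ti}{t_{\rm i}}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\tb}{t_{\rm b}}
\newcommand{\Si}{S_{\rm i}}
\newcommand{\Sf}{S_{\rm f}}
\newcommand{\hSi}{\hat S_{\rm i}}
\newcommand{\rr}{\rho_{\rm r}}
\newcommand{\mmax}{m_{\rm max}}

\begin{document}

\title{An optimal sum rule for Planckian remnants\\ in expanding and bouncing cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planckian remnants of evaporated black holes, expected in Loop Quantum Gravity (LQG), are a candidate for the Dark Matter (DM). Black holes of a single mass, born together in an expanding Universe, leave enough remnants only if that mass is below about $10^3$~kg. We extend this limit to arbitrary mass functions, formation times and mergers, to additional fluids with any equation of state, and to cosmologies with a bounce. If $f_j$ is the DM fraction in remnants of black holes of mass $M_j$, then $\sum_j f_j(M_j/\mmax)^{5/2}\le1$. For Planck-mass remnants and a bath with the high-temperature particle content of the Standard Model, $\mmax\simeq1.15\times10^3$~kg in an expanding Universe and $1.55\times10^3$~kg if a bounce is allowed. The first constant is optimal under our assumptions, and the second is within one percent of optimal. In the standard history, a matching bound fixes the remnant abundance to within $16\%$ for every mass function and initial abundance. The sum rule closes the window of heavy progenitors that remained open in matter-bounce models. It also limits remnants whose lifetime scales as $M^5$, recently proposed as the whole DM, to about one percent of it or less.
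\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All the evidence for dark matter (DM) is gravitational, and black holes are among its oldest candidates. Primordial black holes (PBHs) lighter than about $10^{12}$~kg have evaporated by now~\cite{Hawking}, but they can still supply the DM if each one leaves a long-lived remnant near the Planck mass~\cite{MacGibbon}. In Loop Quantum Gravity (LQG), such a remnant is expected from the tunnelling of the black hole into a white hole with a large interior~\cite{Bianchi2018}.

The production of every remnant is accompanied by a large amount of Hawking radiation, which limits the ratio of remnants to photons~\cite{Barrow1992,Carr1994}. For PBHs of a single mass $M$ that come to dominate the Universe, this ratio scales as $M^{-5/2}$ and matches the observed DM for $M\sim10^3$~kg~\cite{Baumann,Alexander,Domenech}. Dierckx, Clesse and Vidotto~\cite{DCV} have mapped these cosmologies in LQG. They find a ``sweet spot'' at $1.14\times10^3$~kg, where remnants make up the DM over a wide range of initial PBH abundances, and they show that heavier PBHs leave only a subdominant component. A later calculation gives a similar mass~\cite{Chaudhuri2026}.

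The analysis of~\cite{DCV} assumes one mass and one formation time, and it leaves two cases open. The first is an extended mass function. Its effect on the entropy has been computed for particular families of spectra~\cite{Barrow1991,Dolgov,Cheek,Dienes}. A finite width cannot be assumed harmless, since it suppresses the gravitational waves from PBH reheating by orders of magnitude~\cite{Gouttenoire}. The second case is a bounce, where most constraints are expected in~\cite{DCV} to be avoidable. Remnants inherited from a contracting phase were proposed as DM in~\cite{RV}. They were found in~\cite{Barrau2021} to be allowed in a matter bounce, for progenitors heavier than $10^8$--$10^9$~kg.

Heavy progenitors matter because they are needed if remnants decay. With the lifetime $M^5$ estimated in~\cite{MD}, only remnants of black holes above a few times $10^4$~kg survive until today. Barrau \emph{et al.}~\cite{Barrau2026} have recently argued that masses between $10^4$ and $10^6$~kg then give a viable DM model, and they have also discussed a pre-bounce origin. For a single mass in the standard history, this range conflicts with the results quoted above. Those results do not say whether another mass function or another history can restore it.

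In this paper we answer that question with a lower bound on the entropy produced by each black hole. The bound adds up over all black holes and does not depend on the expansion history. It turns the mass limit of~\cite{DCV} into a sum rule that covers both open cases. The exponent $5/2$ is known from the works above, and the entropy balance that we start from is the usual one for decaying matter~\cite{ST}. What is new, to our knowledge, is the validity of the bound for arbitrary histories, its optimal coefficients, and its consequences for unstable remnants. All our results are analytical.

Section~\ref{sec:remnants} describes the black holes and their remnants, and Sec.~\ref{sec:assumptions} states our assumptions. The entropy bound is derived phase by phase in Sec.~\ref{sec:phases}. In Sec.~\ref{sec:constraints} we obtain the sum rule, the sweet spot for a general mass function and the constraints on remnant stability. Section~\ref{sec:thermal} treats more realistic thermal histories and cyclic models, and we conclude in Sec.~\ref{sec:conclusion}.

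\section{Evaporation and Planckian remnants in LQG}\label{sec:remnants}

We use Planck units, $c=G=\hbar=k_B=1$. A non-rotating black hole of mass $m$ that emits all the Standard Model species has luminosity $1/(3\kappa m^2)$ and lifetime $\kappa m^3$, where (see e.g.~\cite{Holst})
\begin{equation}
\kappa=\frac{10240\,\pi}{3.8\times108}\simeq78.4~.
\end{equation}
Colder holes emit fewer species, so we treat this luminosity as an upper limit.\footnote{Rapid rotation or additional species require a smaller $\kappa$. Our mass limits scale as $\kappa^{-1/5}$.} Each hole leaves one remnant, whose mass $m_\REM$ is of order one in LQG and is kept as a parameter.

Following~\cite{DCV}, we write the mean lifetime of the remnant of a hole of mass $M$ as
\begin{equation}\label{eq:life}
\tau_\REM=\lambda M^{3+k}~,
\end{equation}
where we have added a prefactor $\lambda$. Information release suggests $k\ge1$~\cite{Preskill}, and an exponentially long lifetime has also been proposed~\cite{Bianchi2026}.

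The estimate $k=2$ of~\cite{MD} rests on the interior volume of the hole, which grows at the rate $3\sqrt3\,\pi m^2$~\cite{CR,CD}. The white hole is taken to lose this volume according to the time-reversed law, with $m=m_\REM$. If one keeps the coefficients, this model gives
\begin{equation}\label{eq:lifevol}
\tau_\REM=\frac{1}{m_\REM^2}\int m^2\,\dd t~.
\end{equation}
For Hawking's law, Eq.~\eqref{eq:lifevol} reduces to Eq.~\eqref{eq:life} with $k=2$ and $\lambda=3\kappa/(5m_\REM^2)$.

\section{Admissible cosmologies}\label{sec:assumptions}

We follow a comoving volume $a^3$ of a homogeneous Universe from a time $\ti$ to a time $\tf$, and write $H=\dot a/a$. The volume contains radiation with density $\rr>0$, pressure $\rr/3$ and $g$ degrees of freedom. Its temperature $T$ and entropy $S$ are defined by
\begin{equation}\label{eq:S}
\rr=\frac{\pi^2g}{30}T^4~,\qquad S=\sigma\,(a^4\rr)^{3/4}~,
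\end{equation}
with $\sigma=\frac43(\pi^2g/30)^{1/4}$. We also define
\begin{equation}
K=\left(\frac{16\pi^3g}{45}\right)^{1/4},
\end{equation}
so that $(8\pi\rr/3)^{1/2}=K^2T^2/2$. In a standard radiation era, $1/T=K\sqrt t$. For $g=106.75$ one has $K\simeq5.857$. A temperature-dependent $g$ is treated in Sec.~\ref{sec:thermal}.

The black holes are divided into populations $j$. Population $j$ contains $N_j$ holes, which are counted from a time $t_j\ge\ti$, when their mass is $M_j$. Afterwards their mass $m_j(t)$ decreases continuously and reaches zero by $\tf$. The counted mass and luminosity in the volume are
\begin{equation}
\mu(t)=\sum_{t_j\le t}N_jm_j~,\qquad Q(t)=\sum_{t_j\le t}N_j|\dot m_j|~.
\end{equation}
For a continuous mass function the sums become integrals. All functions of time are absolutely continuous, apart from the jumps of $\mu$ at the times $t_j$.

The Universe contracts until $t_-=\tb-\Delta$, bounces, and expands after $t_+=\tb+\Delta$. A history without a bounce corresponds to $\tb=\ti$ and $\Delta=0$. We assume three inequalities:
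\begin{align}
&0\le-\frac{\dd}{\dd t}m_j^3\le\frac1\kappa~,\tag{H1}\label{H1}\\
&\frac{\dd}{\dd t}(a^4\rr)\ge\xi\,aQ~,\tag{H2}\label{H2}\\
&H^2\ge\eta\,\frac{8\pi}{3}\left(\rr+\frac{\mu}{a^3}\right)\quad\text{for }|t-\tb|>\Delta~.\tag{H3}\label{H3}
\end{align}
The first states that evaporation is no faster than Hawking's law. The second states that the bath retains at least a fraction $\xi\le1$ of the emitted energy. Other sources, such as a decaying inflaton, may heat it further. The third holds with $\eta=1$ in general relativity if the Universe is flat or open and all other components have non-negative energy density. Their equations of state are arbitrary, so inflation, early matter domination and kination are all included. The parameters $\xi$ and $\eta$ equal one in the reference case, and they will serve to quantify departures from it.

The monotonicity in \eqref{H1} does not exclude accretion or mergers. Trace each remnant back in time, following the heavier progenitor at every merger. Distinct remnants then correspond to distinct holes at all times. If $m(t)$ is the true mass along such a line, choose any $t_j$ and set
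\begin{equation}\label{eq:runmin}
m_j(t)=\max\Big\{0,\ \min_{t_j\le t'\le t}m(t')-m_1\Big\}~,
\end{equation}
where $m_1\ge m_\REM$ is the mass below which the semiclassical description fails. Then $m_j\le m$, and $|\dot m_j|$ does not exceed the true luminosity. Hence \eqref{H1} holds, while \eqref{H2} and \eqref{H3} are only weakened. In particular, $M_j$ may be taken to be the largest mass the hole ever had, up to the Planckian shift $m_1$, which we neglect. For the same reason, any set of holes may be left out of the count. Energy that the holes take from the bath is accounted for by $\xi$ (see Sec.~\ref{sec:thermal}).

\section{Entropy production in the successive phases}\label{sec:phases}

Our central result is that every admissible history satisfies
\begin{equation}\label{eq:main}
\Sf-\Si\ge\Xi K\sum_jN_j\Big[c(z_j)\sqrt\kappa\,M_j^{5/2}-\sqrt\Delta\,M_j\Big]~.
\end{equation}
Here $\Xi=\xi\eta^{1/4}$, $z_j$ is the fraction of $M_j$ radiated after $\tb$, and
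\begin{equation}\label{eq:c}
c(z)=\int_0^1|x^3-z^3|^{1/2}\,\dd x~.
\end{equation}
As shown in App.~\ref{app:c},
\begin{equation}\label{eq:cvalues}
\begin{gathered}
c(1)\equiv c_+=\tfrac15B\big(\tfrac13,\tfrac12\big)\simeq0.8413~,\qquad c(0)=\tfrac25~,\\
c(z)>0.3963\quad\text{for all }z\in[0,1]~,
\end{gathered}
\end{equation}
where $B$ is Euler's beta function. The value $c_+$ applies to evaporation during the expansion, and $2/5$ to evaporation before the bounce. We prove in App.~\ref{app:opt} that neither can be increased.

We derive Eq.~\eqref{eq:main} for $\xi=\eta=1$ and restore these factors at the end.

\subsection{Phase 1: contraction}\label{sec:contraction}

For $t<t_-$, let $b=1/T=\frac34\sigma a\,(a^4\rr)^{-1/4}$. By \eqref{H2}, $a^4\rr$ does not decrease, so $\dot b\le Hb$. By \eqref{H3} and $H<0$, we have $2Hb^2\le-K^2$. Therefore $\dd b^2/\dd t\le-K^2$. Integrating from $t$ to $t_-$ and dropping $b^2(t_-)$ gives
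\begin{equation}\label{eq:bcontr}
b(t)\ge K\sqrt{t_--t}~.
\end{equation}
A contracting Universe can thus be hot only for a short time before it bounces. Equations~\eqref{eq:S} and \eqref{H2} also give $\dot S\ge bQ$, so
\begin{equation}\label{eq:phase1}
S(t_-)-\Si\ge K\int_{\ti}^{t_-}\sqrt{t_--t}\;Q\,\dd t~.
\end{equation}

\subsection{Phase 2: bounce}\label{sec:bounce}

Between $t_-$ and $t_+$ we make no assumption on the gravitational dynamics. We use only
\begin{equation}\label{eq:phase2}
S(t_+)\ge S(t_-)~.
\end{equation}

This phase is very short in loop quantum cosmology. The effective Friedmann equation is $H^2=\frac{8\pi}{3}\rho\,(1-\rho/\rho_{\rm c})$, where $\rho$ is the total density and $\rho_{\rm c}\simeq0.41$~\cite{AS}. If the bounce is defined by $\rho>10^{-4}\rho_{\rm c}$, then \eqref{H3} holds with $\eta=1-10^{-4}$. Energy conservation gives
\begin{equation}
\left|\frac{\dd}{\dd t}\sqrt{\rho_{\rm c}/\rho-1}\,\right|=(1+w)\sqrt{6\pi\rho_{\rm c}}~,
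\end{equation}
so that $\Delta<36$ whenever the total equation of state satisfies $w\ge0$ during the bounce. For $M_j\ge10^{-4}$~kg, the last term of Eq.~\eqref{eq:main} is then less than $10^{-5}$ times the first.

\subsection{Phase 3: expansion}\label{sec:expansion}

During the expansion there is no analogue of Eq.~\eqref{eq:bcontr}, because a decaying field can reheat the bath to a high temperature long after the holes have formed. An integrated version nevertheless holds. With $\bar t_j=\max(t_j,t_+)$, we will show that
\begin{equation}\label{eq:phase3}
\Sf-S(t_+)\ge K\sum_jN_j\int_{\bar t_j}^{\tf}\sqrt{t-\bar t_j}\;|\dot m_j|\,\dd t~.
\end{equation}

The idea is to follow the entropy $\hat S$ that the bath would have if all the counted holes evaporated at once. In this phase $b$ denotes the corresponding inverse temperature:
\begin{equation}\label{eq:F}
F=a^4\rr+a\mu~,\quad \hat S=\sigma F^{3/4},\quad b=\tfrac34\sigma aF^{-1/4}.
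\end{equation}
Note that $\dd\hat S/\dd F=b/a$. We add population $j$ to $\mu$ at the time $\bar t_j$, so that $\hat S=S$ both at the start of the phase and at $\tf$.

Between two additions $\dot\mu=-Q$, and \eqref{H2} gives $\dot F\ge aH\mu\ge0$. It follows that
\begin{equation}\label{eq:hatS}
\frac{\dd\hat S}{\dd t}\ge\mu Hb~,\qquad \dot b\le Hb~.
\end{equation}
When a mass $\delta\mu$ is added, $F$ increases by $a\,\delta\mu$ and $b$ decreases. Since $\hat S$ is concave in $F$, it increases by at least $b\,\delta\mu$, with $b$ evaluated just after the addition.

For each population, define
\begin{equation}
y_j(t)=b(\bar t_j^{\,+})+\int_{\bar t_j}^tHb\,\dd t'~.
\end{equation}
Summing the continuous and the sudden increases of $\hat S$, and integrating by parts with $m_j(\tf)=0$, we find
\begin{align}
\Sf-S(t_+)&\ge\sum_jN_j\Big[m_j(\bar t_j)\,y_j(\bar t_j)+\int_{\bar t_j}^{\tf}m_j\dot y_j\,\dd t\Big]\nonumber\\
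&=\sum_jN_j\int_{\bar t_j}^{\tf}y_j\,|\dot m_j|\,\dd t~.\label{eq:cost}
\end{align}
It remains to bound $y_j$. The second inequality in Eq.~\eqref{eq:hatS} and the downward jumps of $b$ imply $y_j\ge b$. Moreover, \eqref{H3} reads $2Hb^2\ge K^2$. Hence
\begin{equation}\label{eq:y}
\frac{\dd}{\dd t}y_j^2=2y_jHb\ge2Hb^2\ge K^2~,
\end{equation}
so $y_j\ge K\sqrt{t-\bar t_j}$. Inserting this in Eq.~\eqref{eq:cost} proves Eq.~\eqref{eq:phase3}. The limit on the evaporation rate in \eqref{H1} has not been used so far.

\subsection{The complete history}

We now add Eqs.~\eqref{eq:phase1}, \eqref{eq:phase2} and \eqref{eq:phase3}. For $t\ge t_j$, let $d_j(t)=|t-\max(t_j,\tb)|$. The weights that multiply $KN_j|\dot m_j|$ in the three phases are $\sqrt{t_--t}$, $0$ and $\sqrt{t-\bar t_j}$. Each is at least $\sqrt{\max(d_j-\Delta,0)}\ge\sqrt{d_j}-\sqrt\Delta$. Therefore
\begin{equation}\label{eq:sumd}
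\Sf-\Si\ge K\sum_jN_j\Big[\int_{t_j}^{\tf}\!\sqrt{d_j}\,|\dot m_j|\,\dd t-\sqrt\Delta\,M_j\Big]~.
\end{equation}
The mass at the time $\max(t_j,\tb)$ is $z_jM_j$, so \eqref{H1} gives
\begin{equation}\label{eq:dj}
d_j(t)\ge\kappa\,\big|m_j^3(t)-z_j^3M_j^3\big|~.
\end{equation}
Changing the integration variable to $x=m_j/M_j$ yields Eq.~\eqref{eq:main} for $\xi=\eta=1$.

If $\xi<1$, replace every $N_j$ by $\xi N_j$. This removes $\xi$ from \eqref{H2} and preserves \eqref{H3}. Finally, \eqref{H3} was used only through $2|H|b^2\ge K^2$, where $K^2$ becomes $\sqrt\eta\,K^2$. These two changes produce the factor $\Xi$ and complete the derivation.

\section{Constraints on the remnant abundance}\label{sec:constraints}

\subsection{The sum rule}

For $\Omega_{\rm DM}h^2=0.120$~\cite{Planck}, the present ratio of the DM density to the entropy density is $\zeta\simeq0.437$~eV, or $3.58\times10^{-29}$ in Planck units. The entropy does not decrease after $\tf$. If the remnants are stable, population $j$ therefore supplies a DM fraction
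\begin{equation}\label{eq:fj}
f_j\le\frac{m_\REM N_j}{\zeta\Sf}~.
\end{equation}
Combining this with Eq.~\eqref{eq:main} and $\Si\ge0$, we obtain
\begin{equation}\label{eq:sumrule}
\sum_jf_j\left(\frac{M_j}{\mmax}\right)^{5/2}\le1~,\qquad
\mmax^{5/2}=\frac{m_\REM}{c\,\Xi\,\zeta K\sqrt\kappa}~.
\end{equation}
Without a bounce $c=c_+$. With a bounce we take $c=0.396$, a rounding that absorbs the two corrections found in Sec.~\ref{sec:bounce}. Numerically,
\begin{equation}\label{eq:mmax}
\mmax\simeq\left(\frac{m_\REM}{\Xi}\right)^{2/5}\times
\begin{cases}
1.15\times10^3~\text{kg}&\text{(expansion)},\\
1.55\times10^3~\text{kg}&\text{(bounce)}.
\end{cases}
\end{equation}

In particular, all the holes that ever exceeded a mass $M$ supply together at most $(\mmax/M)^{5/2}$ of the DM. A bounce raises this limit by a factor of only $2.1$. The values for the windows proposed in~\cite{Barrau2021,Barrau2026} are listed in Table~\ref{tab}. The matter-bounce window falls short by twelve orders of magnitude.

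The sum rule is much stronger than the generalized second law~\cite{Bekenstein}. That law requires an entropy $4\pi M^2$ per remnant, which would allow progenitors up to $10^6$~kg. At $10^3$~kg, Eq.~\eqref{eq:main} requires over $10^5$ times more, because most of the mass is necessarily released into a bath much colder than the hole.

\begin{table}[t]
\caption{Upper limits on the present DM fraction in remnants, for any mass function and any admissible history, with $\Xi=m_\REM=1$. All entries scale as $1/\Xi$. The first four rows are proportional to $m_\REM$, and the last is independent of it. The last entry of the bounce column assumes Hawking's law.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Scenario & Expansion & Bounce\\
\hline
$M\ge10^4$~kg~\cite{Barrau2026} & $4.5\times10^{-3}$ & $9.5\times10^{-3}$\\
$M\ge10^8$~kg~\cite{Barrau2021} & $4.5\times10^{-13}$ & $9.5\times10^{-13}$\\
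$\tau_\REM=M^4$ & $5.5\times10^{-12}$ & $1.2\times10^{-11}$\\
$\tau_\REM=M^5$ & $2.3\times10^{-4}$ & $4.8\times10^{-4}$\\
$\tau_\REM$ from Eq.~\eqref{eq:lifevol} & $1.7\times10^{-3}$ & $3.3\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The sweet spot for an arbitrary mass function}\label{sec:sweet}

In the standard history the entropy bound is nearly saturated. Suppose that the Universe expands and contains only radiation and PBHs. The PBHs are all present at $\ti$, when they carry a fraction $\beta$ of the energy, and they evaporate without merging. Then \eqref{H2} and \eqref{H3} are equalities with $\xi=\eta=1$, and $\dd m_j^3/\dd t=-1/\kappa$ until $m_j$ vanishes. Let $\Omega=a\mu/F$ be the PBH energy fraction and $\omega\le1$ its largest value. We claim that
\begin{equation}\label{eq:twosided}
\Si+\Sigma\le\Sf\le\hSi+\frac{\Sigma}{\sqrt{1-\omega/4}}~,
\end{equation}
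where $\Sigma=c_+K\sqrt\kappa\sum_jN_jM_j^{5/2}$, and $\hSi=\Si(1-\beta)^{-3/4}$ is the initial value of $\hat S$ with the PBHs included.

The lower bound is Eq.~\eqref{eq:main}. For the upper bound, note that now $\dot F=\Omega HF$ and $2Hb^2=K^2$. Equation~\eqref{eq:F} then gives $\dd b^2/\dd t=K^2(1-\Omega/4)$. With $u=t-\ti$, it follows that
\begin{equation}\label{eq:brange}
K^2(1-\omega/4)\,u\le b^2-b_{\rm i}^2\le K^2u~.
\end{equation}
Consequently
\begin{equation}
\frac{\dd\hat S}{\dd t}=\frac{K^2\mu}{2b}\le\frac{K}{\sqrt{1-\omega/4}}\,\frac{\mu}{2\sqrt u}~.
\end{equation}
An integration by parts gives $K\int\mu\,\dd\sqrt u=K\int\sqrt u\,Q\,\dd u=\Sigma$, which proves Eq.~\eqref{eq:twosided}.

The two initial entropies differ by at most $\beta\hSi=\frac43\mu_{\rm i}b_{\rm i}$. By Jensen's inequality, this is less than $1.6\,(2H_{\rm i}\kappa\langle M\rangle^3)^{-1/2}\,\Sigma$, where brackets denote averages weighted by number. For PBHs of $10^3$~kg formed at horizon crossing, the difference is of order $10^{-11}\Sigma$, and we neglect it. If the entropy is conserved after $\tf$, the total remnant fraction then obeys
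\begin{equation}\label{eq:master}
\frac1{f_\REM}=\frac{\beta_{\rm c}}{\beta}+\chi\,\frac{\langle M^{5/2}\rangle}{\mmax^{5/2}}~,\qquad1\le\chi\le\frac{2}{\sqrt3}~.
\end{equation}
Here $\mmax$ takes its value for expansion, and $\beta_{\rm c}=4\zeta b_{\rm i}\langle M\rangle/(3m_\REM)$, with $1/b_{\rm i}$ the temperature at formation.

Equation~\eqref{eq:master} contains the two regimes of~\cite{DCV} and the transition between them, with continuous evaporation and for every mass function. The first term gives their Regime~I, where $\beta_{\rm c}\propto M^{3/2}$ for horizon-mass PBHs. The second gives their Regime~II.\footnote{The text of~\cite{DCV} quotes $f_\REM\propto M^{-9/2}$ in this regime. The values reported there, $10^{-3}$ at $10^4$~kg and $10^{-22}$ at $10^{12}$~kg, agree with the exponent $-5/2$.} For $\beta\gg\beta_{\rm c}$, the sweet spot $f_\REM=1$ fixes a single moment of the mass function:
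\begin{equation}\label{eq:sweet}
\langle M^{5/2}\rangle^{2/5}=(1.08\text{--}1.15)\times10^3\,m_\REM^{2/5}~\text{kg}~.
\end{equation}
The sweet spot and its insensitivity to $\beta$ thus persist for any shape and width, and the monochromatic values of~\cite{DCV,Chaudhuri2026} lie in this interval. For a log-normal number distribution with median $M_{\rm c}$ and logarithmic width $s$, the left-hand side is $M_{\rm c}\,e^{5s^2/4}$.

The abundance used in~\cite{Barrau2026} is linear in $\beta$, which corresponds to keeping only the first term of Eq.~\eqref{eq:master}. This explains the difference between their conclusion and ours. At large $\beta$, mergers in PBH clusters can become important~\cite{Holst}. Equation~\eqref{eq:master} may then fail, but the sum rule continues to hold.

\subsection{Stability constraints}

We now let the remnants decay, and we keep the notation $f_j$ for the fraction that they would supply if they were stable. Remnants formed in the early Universe, or before a bounce, must survive for at least $t_0\simeq8.1\times10^{60}$. Whatever the decay law, Markov's inequality bounds their survival probability by
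\begin{equation}\label{eq:markov}
p_j\le\min\{1,\tau_{\REM,j}/t_0\}~.
\end{equation}

For the lifetime of Eq.~\eqref{eq:life} with $k\ge0$, define $M_k=(t_0/\lambda)^{1/(3+k)}$. Since $3+k>5/2$, Eq.~\eqref{eq:markov} implies $p_j\le(M_j/M_k)^{5/2}$. The sum rule then bounds the present fraction:
\begin{equation}\label{eq:fk}
f_\REM=\sum_jf_jp_j\le\left(\frac{\mmax}{M_k}\right)^{5/2}.
\end{equation}
The results for $k=1$ and $k=2$ are given in Table~\ref{tab}. For $\lambda=\Xi=m_\REM=1$, remnants can be all the DM only if $k\ge2.6$, even with a bounce. Conversely, $k=3$ gives a lifetime above $10^3\,t_0$ at the standard sweet spot. The smallest integer exponent compatible with survival and abundance is therefore $k=3$, one unit below the value quoted for the sweet spot in~\cite{DCV}. The case $k=2$ would require $\lambda>4\times10^6$.

For the volume model of Eq.~\eqref{eq:lifevol}, the uncertain parameters cancel. Consider an expanding history in which each hole is counted from its formation and does not grow afterwards. Write $m_j(t)=\int_t^{\tf}|\dot m_j|\,\dd t'$ as a superposition of step functions supported on $[t_j,t']$. Minkowski's inequality gives
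\begin{equation}
\Big(\int_{t_j}^{\tf}m_j^2\,\dd t\Big)^{1/2}\le\int_{t_j}^{\tf}\sqrt{t'-t_j}\;|\dot m_j|\,\dd t'~.
\end{equation}
The left-hand side equals $m_\REM\sqrt{\tau_{\REM,j}}$, and the right-hand side is the integral in Eq.~\eqref{eq:phase3}. Hence
\begin{equation}
\Sf\ge\Xi K\,m_\REM\sum_jN_j\sqrt{\tau_{\REM,j}}~.
\end{equation}
Using Eq.~\eqref{eq:fj} and $p_j\le\sqrt{\tau_{\REM,j}/t_0}$, we find
\begin{equation}\label{eq:fvol}
f_\REM\le\frac{1}{\Xi\,\zeta K\sqrt{t_0}}\simeq\frac{1.7\times10^{-3}}{\Xi}~.
\end{equation}
This limit depends neither on the remnant mass nor on the evaporation law. Slower evaporation builds a larger interior and a longer-lived remnant, but it also produces more entropy.

If there is a bounce and the holes follow Hawking's law, we insert $\lambda=3\kappa/(5m_\REM^2)$ in Eq.~\eqref{eq:fk}. Both $\kappa$ and $m_\REM$ cancel again, and the limit is that of Eq.~\eqref{eq:fvol} multiplied by $\sqrt{3/5}/0.396\simeq1.96$.

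\section{Thermal history and spatial curvature}\label{sec:thermal}

\subsection{Varying number of degrees of freedom}

Consider a thermal bath with $g_\rho(T)$ and $g_s(T)$ degrees of freedom for the energy and the entropy, whose entropy obeys $T\dot S\ge Q$. Suppose that $g_s^4/g_\rho^3\le g$ at all times, and that $g_s\ge g_-$ while the counted holes evaporate. Define an auxiliary density by $S=\sigma a^3\tilde\rho^{3/4}$. Then
\begin{align}
\tilde\rho&=\frac{\pi^2}{30}\left(\frac{g_s^4}{g}\right)^{1/3}T^4\le\rr~,\\
\frac{\dd}{\dd t}(a^4\tilde\rho)&=\left(\frac{g_s}{g}\right)^{1/3}aT\dot S~.
\end{align}
Thus $\tilde\rho$ satisfies \eqref{H3}, and it satisfies \eqref{H2} with $\xi=(g_-/g)^{1/3}$. All our upper limits on the remnant abundance carry over.

For the Standard Model, $g=106.75$. If the evaporation ends above about $10$~GeV, one can take $g_-=80$, which raises $\mmax$ by $4\%$. Any bath that contains photons has $g_-\ge2$, so $\xi>0.26$. Even in this extreme case, the entries of Table~\ref{tab} grow by less than a factor of four.

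\subsection{Absorption of radiation}

Radiation that collapsed into black holes before $\ti$ plays no role. Suppose that the holes later absorb the bath at a fractional rate $\Gamma(t)\ge0$, so that $E=a^4\rr$ obeys $\dot E\ge aQ-\Gamma E$. The quantity $\tilde E=E\exp(-\int_t^{\tf}\Gamma\,\dd t')$ is at most $E$ and coincides with it at $\tf$. It satisfies \eqref{H2} with
\begin{equation}
\xi=\exp\Big(-\int_{\ti}^{\tf}\Gamma\,\dd t\Big)~.
\end{equation}
The sum rule is therefore weakened appreciably only if the holes swallow most of the radiation after the count has begun.

\subsection{Closed and cyclic models}

To obtain Eq.~\eqref{eq:main}, it is enough that \eqref{H3} hold at densities above $3/(32\pi t_1^2)$, where $t_1=\max_j\kappa M_j^3$. Such densities are reached whenever $b<K\sqrt{t_1}$. In the contraction $b$ decreases, so Eq.~\eqref{eq:bcontr} holds unless $b\ge K\sqrt{t_1}$. In the expansion $y_j$ increases and $y_j\ge b$, so Eq.~\eqref{eq:y} holds until $y_j$ reaches $K\sqrt{t_1}$. The only change in Eq.~\eqref{eq:sumd} is that $d_j$ becomes $\min(d_j,t_1)$, which still satisfies Eq.~\eqref{eq:dj}.

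Positive curvature or a negative cosmological constant is thus allowed if it matters only at lower densities. In a cyclic model, one can then apply Eq.~\eqref{eq:main} between consecutive maxima of $a$ and add the results. The sum rule holds for the remnants accumulated over all cycles, excluding those of holes that were evaporating at one of the maxima.

\section{Conclusion and perspectives}\label{sec:conclusion}

We have shown that each evaporating black hole adds a minimum entropy, proportional to $M^{5/2}$, to any Universe that satisfies \eqref{H1}--\eqref{H3}. As a result, the scale of $10^3$~kg found for a monochromatic population in~\cite{DCV} is a general limit on the progenitors of Planckian DM. A broad mass function replaces the PBH mass by $\langle M^{5/2}\rangle^{2/5}$. No choice of formation times or additional fluids in an expanding Universe raises the limit by more than $6\%$ above the monochromatic sweet spot. A bounce raises it by a further $35\%$ at most.

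This excludes heavy pre-bounce black holes as the origin of remnant DM. It also excludes remnants with lifetimes $M^4$ or $M^5$ as the dominant DM component, unless the lifetime has a very large prefactor. Stable remnants, and those with an exponential lifetime~\cite{Bianchi2026}, remain viable.

The assumptions show what would be needed to evade these conclusions. The entropy of the radiation could decrease at the bounce. Almost all the Hawking radiation could be removed from the observable Universe ($\xi\ll1$). The Universe could also remain hot and nearly static for a whole evaporation time ($\eta\ll1$). For the volume model with $\xi=1$, this would require $\eta\lesssim10^{-10}$.

Like~\cite{DCV}, we have treated the Universe as homogeneous. Extending Eq.~\eqref{eq:main} to strongly inhomogeneous geometries, in particular during the contraction, remains an open problem.

\appendix

\section{Computation of \texorpdfstring{$c(z)$}{c(z)}}\label{app:c}

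Clearly $c(0)=2/5$. The substitution $v=x^3$ gives $c(1)=\frac13B(\frac13,\frac32)=\frac15B(\frac13,\frac12)\simeq0.84131$.

For general $z$, let $\phi_z(x)=x^{3/2}-\sqrt{\max(x^3-z^3,0)}$. Splitting the integral~\eqref{eq:c} at $x=z$ and rescaling, we get
\begin{equation}
c(z)=\frac25+(c_+-D)\,z^{5/2}+\int_1^\infty\phi_z\,\dd x~,
\end{equation}
where $D=\int_0^\infty\phi_1\,\dd x$. To compute $D$, write
\begin{equation}
\phi_1(x)=\frac12\int_0^{\min(1,x^3)}\frac{\dd v}{\sqrt{x^3-v}}
\end{equation}
and exchange the order of integration:
\begin{equation}
D=\frac12\int_0^1\frac{\dd v}{v^{1/6}}\int_1^\infty\!\frac{\dd x}{\sqrt{x^3-1}}=\tfrac15B\big(\tfrac16,\tfrac12\big)~.
\end{equation}
Thus $D\simeq1.45719$ and $q\equiv D-c_+\simeq0.61588$.

For $x\ge1$ one has $\phi_z\ge z^3/(2x^{3/2})$, so $\int_1^\infty\phi_z\,\dd x\ge z^3$. Hence $c(z)\ge\frac25-qz^{5/2}+z^3$. The right-hand side is smallest at $\sqrt z=5q/6$, which gives
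\begin{equation}
c(z)\ge\frac25-\frac15\left(\frac{5q}{6}\right)^6>0.3963~.
\end{equation}

\section{Optimality of the coefficients}\label{app:opt}

The bound is approached when many populations evaporate in succession and none of them dominates the Universe. In the expanding case, this resembles the radiation-dominated limit of the scaling solutions of~\cite{Barrow1991,Dienes}. We take $\xi=\eta=1$, equality in \eqref{H2} and \eqref{H3}, Hawking's law, and $L$ populations with
\begin{equation}
M_n=4^nM_0~,\qquad N_n=A\,M_n^{-5/2},\qquad n=1,\dots,L~.
\end{equation}
Then $\sum_nN_nM_n^{5/2}=AL$. For any $u>0$, the populations whose lifetime is at least $u$ have a total initial mass
\begin{equation}\label{eq:geom}
\sum_{\kappa M_n^3\ge u}N_nM_n\le\frac87A\sqrt{\kappa/u}~.
\end{equation}

\subsection{Expansion}

Let all the populations be present at $\ti$, as in Sec.~\ref{sec:sweet}, and hold $\hSi$, $b_{\rm i}$ and $M_0$ fixed. Equation~\eqref{eq:F} gives $\Omega=4\mu b/(3\hat S)$. We have $\hat S\ge\hSi$, and $b\le b_{\rm i}+K\sqrt u$ by Eq.~\eqref{eq:brange}. The mass $\mu$ is bounded both by Eq.~\eqref{eq:geom} and by $\mu_{\rm i}\le AM_0^{-3/2}/7$. Therefore
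\begin{equation}
\omega\le\frac{4A}{21\,\hSi}\left(b_{\rm i}M_0^{-3/2}+8K\sqrt\kappa\right),
\end{equation}
uniformly in $L$. Now let $A\to0$ with $AL\to\infty$. Then $\omega\to0$ and $\hSi/\Sigma\to0$, so Eq.~\eqref{eq:twosided} gives $\Sf/\Sigma\to1$. The coefficient $c_+$ cannot be increased, either in Eq.~\eqref{eq:main} or in the sum rule.

\subsection{Contraction}

Let all the populations finish evaporating at $\tb$, and set $u=\tb-t$. Population $n$ is inserted at $u=\kappa M_n^3$. Our assumptions leave the origin of the holes free, so this example tests the inequality and is not meant as a formation model. Every hole present has mass $(u/\kappa)^{1/3}$. Hence $Q=\mu/(3u)$, and $\mu$ is bounded by Eq.~\eqref{eq:geom}. With $b=1/T\propto aS^{-1/3}$, the equations of motion are
\begin{align}
\frac{\dd S}{\dd u}&=-bQ~,\label{eq:backS}\\
\frac{\dd b^2}{\dd u}&=K^2\sqrt{1+\frac{4\mu b}{3S}}+\frac{2b^2}{9u}\,\frac{\mu b}{S}~.\label{eq:backb}
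\end{align}
We integrate them towards the past, starting from an arbitrarily small $u=\Delta>0$ with $S=S_*$ and $b=K\sqrt\Delta$.

Fix $0<\delta<1/4$, and for each $L$ choose $A$ such that
\begin{equation}
\Sigma_-\equiv\tfrac25K\sqrt\kappa\,AL=(1-2\delta)S_*~.
\end{equation}
As long as $b^2\le2K^2u$ and $S\ge\delta S_*$, Eq.~\eqref{eq:geom} gives
\begin{equation}
\frac{\mu b}{S}\le\epsilon\equiv\frac{8\sqrt2\,K\sqrt\kappa\,A}{7\,\delta S_*}~,
\end{equation}
and $\epsilon<\delta$ for large $L$. Equation~\eqref{eq:backb} then yields $b^2\le(1+2\delta)K^2u$. In turn, Eq.~\eqref{eq:backS} yields
\begin{equation}
S\ge S_*-(1+\delta)\Sigma_-=(\delta+2\delta^2)S_*~.
\end{equation}
Both conditions are strictly improved, so they persist up to $u=\kappa M_L^3$, which we take as the initial time.

We complete the history with any bounce during which $a\le a(t_-)$. The mass left at $t_-$ adds an entropy of at most $\mu b\le\delta S_*$. Hence
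\begin{equation}
\frac{\Sf}{\Sigma_-}\le\frac{1+\delta}{1-2\delta}~.
\end{equation}
Since $\delta$ is arbitrary, the coefficient $2/5$ cannot be increased. The best coefficient valid for all bouncing histories therefore lies between $0.3963$ and $0.4$.

\end{document}
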